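\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb N}
\newcommand{\Nzero}{\mathbb N_0}
\newcommand{\R}{\mathbb R}
\newcommand{\Pbf}{\mathbf P}
\newcommand{\Ebf}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}

\title{Sharp Upper Deviations for Controlled Branching Processes:\\
A Short Proof by Telescoping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

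\begin{abstract}
Let \((X_n)\) be a controlled branching process whose control has a random
slope. Gonz\'alez, Minuesa, del Puerto and Vidyashankar obtained the exact
asymptotics of \(\Pbf(X_n>\e^{\rho n+y})\) in critical and supercritical
environments, and showed that three one-step ratios concentrate on this
event. We give a short proof of their theorem under the same hypotheses,
including the identification and positivity of the constant.

The proof is a finite-time form of Goldie's telescoping argument. The
integrated tail of \(X_n\) is exactly a signed mixture of tails of the
environmental product. Dominated convergence and monotonicity then give the
asymptotics. No intermediate generation, size-biased law or approximating
process is needed. The proof also covers branching processes in a random
environment with immigration, and it allows the power saving assumed for the
one-generation error to be replaced by a logarithmic one.
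\end{abstract}

\section{Introduction}\label{sec:introduction}

In a controlled branching process, a random function decides how many
individuals reproduce in each generation. Let \(\xi_{n,j}\), \(n\ge0\),
\(j\ge1\), be i.i.d.\ offspring counts, distributed as \(\xi\) and with mean
\(m\in(0,\infty)\). Given i.i.d.\ random maps \(\phi_n:\Nzero\to\Nzero\) and an
initial size \(X_0\in\Nzero\), set
\begin{equation}\label{eq:model}
 N_n:=\phi_n(X_n),\qquad X_{n+1}:=\sum_{j=1}^{N_n}\xi_{n,j}.
\end{equation}
The initial size, the controls and the offspring counts are independent. The
model goes back to Sevast'yanov and Zubkov \cite{SZ} and, for random controls,
to Yanev \cite{Yanev}.

When \(\phi_n(k)\) grows linearly in \(k\) with a random slope, \(X_{n+1}\) is
close to \(M_nX_n\) for an i.i.d.\ sequence \((M_n)\). One then expects the
upper deviations of \(X_n\) to follow those of \(\Delta_n:=M_0\cdots M_{n-1}\),
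which are described by the theorems of Bahadur and Ranga Rao \cite{BR} and
Petrov \cite{Petrov}. For branching processes in a random environment, Kozlov
\cite{Kozlov} confirmed this for geometric offspring laws, and Dmitrushchenkov
and Shklyaev \cite{DS} added immigration. Buraczewski and Dyszewski \cite{BD}
treated general offspring laws. Integro-local versions were obtained by
Shklyaev \cite{Shk1,Shk2}, through random difference equations and with
immigration allowed, and by Struleva and Prokopenko \cite{SP}.

Gonz\'alez, Minuesa, del Puerto and Vidyashankar \cite{GMPV} proved the sharp
asymptotics for the controlled process, jointly with concentration of
\(N_n/X_n\), \(X_{n+1}/X_n\) and \(X_{n+1}/N_n\). This is their main
upper-deviation theorem, \cite[Theorem~2.3]{GMPV}, whose population part is
\cite[Proposition~2.1]{GMPV}. We reprove both statements in full. We also
recover \cite[Theorem~3.4]{GMPV}, the version for branching processes in a
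random environment with immigration (BPREI). The results of \cite{GMPV} on
harmonic moments, unconditional ratio deviations and deterministic slopes are
separate theorems and are not considered here.

The proofs in \cite{BD,GMPV} cut the process at a generation \(j\) of order
\(\log n\). They show that \(X_n\) may be replaced by \(X_j\Delta_{j,n}\), where
\(\Delta_{j,n}:=M_j\cdots M_{n-1}\). They must also extend the
Bahadur--Rao--Petrov estimate to a product with a random prefactor whose law
changes with \(n\). For this, \cite{BD} uses higher moments of the population.
In \cite{GMPV} it is done with a size-biased law, uniform integrability of the
normalized population, and a local estimate that is uniform over growing
shifts.

We replace this scheme by an identity. With \(U_0:=0\) and
\(U_k:=M_{k-1}X_{k-1}\),
\begin{equation}\label{eq:identity}
 \Ebf\log^+\frac{X_n}{t}
 =\sum_{k=0}^n\Ebf\int_{U_k}^{X_k}\Pbf(s\Delta_{n-k}>t)\,\frac{\dd s}{s},
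 \qquad t>0,
\end{equation}
where the integrals are oriented. The left side is the integrated tail of
\(\log X_n\). On the right, the only tails are those of an i.i.d.\ product, and
their limit is needed only for fixed \(k\) and \(s\). We may pass to the limit
as soon as
\begin{equation}\label{eq:criterion}
 \sum_{k\ge0}\sqrt{k+1}\,\delta_k<\infty,\qquad
 \delta_k:=\frac{\Ebf|X_k^\alpha-U_k^\alpha|}{(\Ebf M_0^\alpha)^k},
\end{equation}
where \(\alpha\) is the tilting parameter. A scalar recursion shows that
\(\delta_k\) decays geometrically. This one estimate also yields the normalized
limit and the positivity of the constant.

The idea comes from the implicit renewal theorem of Goldie \cite{Goldie}, which
builds on work of Grincevi\v cius \cite{Grin}. To find the tail of a stationary
variable \(R\), Goldie telescopes along the product, smooths the tail, and
controls the error by \(\Ebf|R^\alpha-(MR)^\alpha|\). Our contribution is to
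run this argument at a fixed time for a growing population, with the
Bahadur--Rao estimate in the role of the key renewal theorem. From \cite{GMPV}
we keep two ideas: the use of a sublinear moment recursion, and the reduction
of positivity to large initial states, which is adapted there from Collamore
and Vidyashankar \cite{CV}. The only quoted results are Stone's local limit
theorem and the Marcinkiewicz--Zygmund inequality, both for i.i.d.\ sums.

Section~\ref{sec:main} gives the statements. Section~\ref{sec:maps} proves the
population estimate for general random maps, and Section~\ref{sec:controlled}
adds the ratios. Section~\ref{sec:discussion} contains two complements that the
proof does not use. The letter \(C\), without an index, denotes a finite
constant that may change between occurrences.

\section{Main results for controlled branching processes}\label{sec:main}

Let \((A_n,B_n,C_n)\), \(n\ge0\), be i.i.d.\ marks, independent of \(X_0\) and
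the offspring counts. Here \(A_n\in\N=\{1,2,\ldots\}\), \(B_n\in\Nzero\), and
\(C_n:\Nzero\to\Nzero\) is a random map with \(C_n(0)=0\). No independence is
assumed within a mark. Fix \(\lambda>0\) and put
\[
 \phi_n(k):=A_nC_n(k)+B_n,\qquad M_n:=m\lambda A_n,\qquad
 \Psi_n(k):=\sum_{j=1}^{\phi_n(k)}\xi_{n,j}.
\]
Thus \(X_{n+1}=\Psi_n(X_n)\). We write \(A,M,\phi,\Psi\) for the objects of
generation zero, and set \(D(k):=\Psi(k)-Mk\) and
\(\Lambda(\vartheta):=\log\Ebf M^\vartheta\).

\paragraph{Upper-deviation hypotheses.}
Fix \(\alpha>0\). The assumptions of \cite{GMPV} are the following.
\begin{enumerate}[label=\textup{(U\arabic*)}]
\item The function \(\Lambda\) is finite near \(\alpha\), and \(\log M\) is
nonlattice: it is not concentrated on any set \(b+h\mathbb Z\). Moreover
\(\Ebf|\log M|<\infty\) and
\[
 \rho:=\Lambda'(\alpha)>\mu:=\Ebf\log M\ge0,\qquad
 v_\alpha^2:=\Lambda''(\alpha)\in(0,\infty).
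\]
\item \(\Ebf X_0^\alpha<\infty\), and there is \(\beta\in[0,\alpha)\) with
\(\Ebf|D(k)|^\alpha\le C(1+k^\beta)\) for all \(k\in\Nzero\).
\item For every \(x\ge1\), \(\Pbf(X_n\ge x\text{ for some }n)>0\).
\end{enumerate}
Both the critical case \(\mu=0\) and the supercritical case \(\mu>0\) are
included. Put
\[
 \kappa:=\Ebf M^\alpha,\qquad I(\rho):=\alpha\rho-\log\kappa,\qquad
 b_n:=\sqrt n\,\e^{nI(\rho)},\qquad K:=\frac1{\alpha v_\alpha\sqrt{2\pi}}.
\]
Since \(M\) is not constant, Jensen's inequality gives
\(\kappa>\e^{\alpha\mu}\ge1\).

Let \(\cF_n\) be generated by \(X_0\) and the variables of generations
\(0,\ldots,n-1\). The tilted law \(\Pbf_\alpha\) is the product law that keeps
the distribution of \(X_0\) and weights each generation \(n\) by
\(M_n^\alpha/\kappa\). Its density on \(\cF_n\) is
\(\kappa^{-n}\Delta_n^\alpha\).

\begin{proposition}[{Population estimate; \cite[Proposition~2.1]{GMPV}}]
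\label{prop:population}
Assume \textup{(U1)--(U3)}. Then \(X_n/\Delta_n\) converges,
\(\Pbf_\alpha\)-almost surely and in \(L^\alpha(\Pbf_\alpha)\), to a limit
\(V_\infty\ge0\) with \(\Pbf_\alpha(V_\infty>0)>0\). Furthermore,
\begin{equation}\label{eq:constant}
 c:=\lim_{n\to\infty}\kappa^{-n}\Ebf X_n^\alpha
 =\Ebf_\alpha V_\infty^\alpha\in(0,\infty),
\end{equation}
and
\begin{equation}\label{eq:tail}
 \lim_{n\to\infty}b_n\Pbf(X_n>\e^{\rho n+y})=cK\e^{-\alpha y},
 \qquad y\in\R.
\end{equation}
\end{proposition}

\paragraph{Ratio moment condition.}
For \(p\ge2\) and \(q:=p/2\), condition \((\mathrm{RM}_p)\) requires
\[
 \Ebf|\xi-m|^p<\infty,\qquad
 \Ebf\phi(k)^q+\Ebf|\phi(k)-\lambda Ak|^p\le C(1+k^q),\quad k\ge1.
\]
Let \(\cB_n(\eps)\) be the event that \(X_n>0\) and that either \(N_n=0\) or
\[
 \max\left\{\Bigl|\frac{N_n}{X_n}-\lambda A_n\Bigr|,\
 \Bigl|\frac{X_{n+1}}{X_n}-M_n\Bigr|,\
 \Bigl|\frac{X_{n+1}}{N_n}-m\Bigr|\right\}>\eps .
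\]

\begin{theorem}[{Sharp upper deviations and ratios; \cite[Theorem~2.3]{GMPV}}]
\label{thm:main}
Assume \textup{(U1)--(U3)} and \((\mathrm{RM}_p)\). Let \(y\in\R\) and
\(0<\eps_n\le1\). Then
\begin{equation}\label{eq:ratio}
 \Pbf\bigl(X_n>\e^{\rho n+y},\,\cB_n(\eps_n)\bigr)
 \le C\eps_n^{-p}\e^{-q(\rho n+y)}\,\Pbf(X_n>\e^{\rho n+y}).
\end{equation}
If \(\eps_n\e^{\rho n/2}\to\infty\), then
\begin{equation}\label{eq:joint}
 \lim_{n\to\infty}\sqrt n\,\e^{nI(\rho)}\,
 \Pbf\bigl(X_n>\e^{\rho n+y},\,\cB_n(\eps_n)^c\bigr)
 =\frac{\Ebf_\alpha[V_\infty^\alpha]\,\e^{-\alpha y}}
       {\alpha v_\alpha\sqrt{2\pi}}.
\end{equation}
The limit \eqref{eq:joint} remains true with any fixed \(\eps>0\) in place of
\(\eps_n\).
\end{theorem}

\section{Upper deviations for random maps and BPREI}\label{sec:maps}

\subsection{The model and the environmental product}

In this section \((M_n,\Psi_n)\) are arbitrary i.i.d.\ pairs, independent of
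\(X_0\in\Nzero\), with \(M_n\in(0,\infty)\) and \(\Psi_n:\Nzero\to\Nzero\). We
set \(X_{n+1}:=\Psi_n(X_n)\). Conditions (U1)--(U3), the tilted law and the
accompanying notation keep their meaning. Empty products equal one.

We use Stone's local limit theorem \cite{Stone} in the following form. If
\(T_n\) is a sum of \(n\) i.i.d.\ centered nonlattice variables of variance
\(v^2\in(0,\infty)\), then for each \(u>0\),
\begin{equation}\label{eq:stone}
 \sup_{y\in\R}\Bigl|\sqrt n\,\Pbf(y<T_n\le y+u)
 -\frac{u}{v\sqrt{2\pi}}\,\e^{-y^2/(2nv^2)}\Bigr|\longrightarrow0.
\end{equation}
The next lemma is classical \cite{BR,Petrov}. We include its derivation from
\eqref{eq:stone}.

\begin{lemma}[Tails of the product]\label{lem:product}
Under \textup{(U1)},
\begin{align}
 \Pbf(\Delta_n>t)&\le\frac{C\kappa^n}{t^\alpha\sqrt{n+1}},
   && n\ge0,\ t>0,\label{eq:product-bound}\\
 b_n\Pbf(\Delta_n>\e^{\rho n+y})&\longrightarrow K\e^{-\alpha y},
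   && y\in\R.\label{eq:product-limit}
\end{align}
\end{lemma}

\begin{proof}
Under \(\Pbf_\alpha\), the walk \(T_n:=\log\Delta_n-\rho n\) has centered
nonlattice steps of variance \(v_\alpha^2\). For \(t=\e^{\rho n+y}\), changing
measure gives
\[
 \kappa^{-n}t^\alpha\,\Pbf(\Delta_n>t)
 =\Ebf_\alpha[\e^{-\alpha(T_n-y)};T_n>y]
 =\int_0^\infty\alpha\e^{-\alpha u}\,\Pbf_\alpha(y<T_n\le y+u)\dd u .
\]
By \eqref{eq:stone} for unit intervals, the last probability is at most
\(C(1+u)/\sqrt{n+1}\), uniformly in \(n\), \(y\) and \(u\). This proves
\eqref{eq:product-bound}. For fixed \(y\), dominated convergence shows that
\(\sqrt n\) times the integral tends to
\((v_\alpha\sqrt{2\pi})^{-1}\int_0^\infty\alpha u\e^{-\alpha u}\dd u=K\), which
is \eqref{eq:product-limit}.
\end{proof}

\subsection{Precise upper deviations}

\begin{theorem}[Random-map recursions]\label{thm:maps}
Under \textup{(U1)--(U3)}, all conclusions of
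Proposition~\ref{prop:population} hold for the recursion
\(X_{n+1}=\Psi_n(X_n)\).
\end{theorem}

We first derive the tail asymptotics from \eqref{eq:criterion}, and then verify
that condition.

\subsubsection{The telescoping identity}

This step uses neither the Markov property nor integer values.

\begin{proposition}[From moments to tails]\label{prop:transfer}
Let \((X_n)\) be any nonnegative process adapted to a filtration \((\cF_n)\).
Suppose that the \(M_n\) have a common law satisfying \textup{(U1)}, and that
each \(M_n\) is \(\cF_{n+1}\)-measurable and independent of \(\cF_n\). If
\eqref{eq:criterion} holds, then
\begin{equation}\label{eq:series}
 c:=\lim_{n\to\infty}\kappa^{-n}\Ebf X_n^\alpha
 =\sum_{k\ge0}\kappa^{-k}\,\Ebf[X_k^\alpha-U_k^\alpha]\in[0,\infty),
\end{equation}
and \eqref{eq:tail} holds with this constant.
\end{proposition}

\begin{proof}
For \(k\ge1\) we have \(\Ebf U_k^\alpha=\kappa\,\Ebf X_{k-1}^\alpha\). By
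induction and \eqref{eq:criterion}, these moments are finite. The series in
\eqref{eq:series} therefore has partial sums \(\kappa^{-n}\Ebf X_n^\alpha\), and
it converges absolutely by \eqref{eq:criterion}.

Since \(U_0=0\) and \(U_k\Delta_{k,n}=X_{k-1}\Delta_{k-1,n}\) for
\(1\le k\le n\),
\[
 \log^+\frac{X_n}t
 =\sum_{k=0}^n\Bigl(\log^+\frac{X_k\Delta_{k,n}}t
                   -\log^+\frac{U_k\Delta_{k,n}}t\Bigr)
 =\sum_{k=0}^n\int_{U_k}^{X_k}\one_{\{s\Delta_{k,n}>t\}}\frac{\dd s}s .
\]
Each term is integrable, because \(\log^+x\le x^\alpha/\alpha\). The product
\(\Delta_{k,n}\) is independent of \((U_k,X_k)\) and has the law of
\(\Delta_{n-k}\). Taking expectations gives \eqref{eq:identity}. With
\(t=\e^{\rho n+y}\), that identity reads
\begin{equation}\label{eq:F}
 F_n(y):=\int_y^\infty b_n\Pbf(X_n>\e^{\rho n+u})\dd u
 =\sum_{k\ge0}\Ebf\int_{U_k}^{X_k}g_{n,k}(s)\,\frac{\dd s}s,
\end{equation}
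where \(g_{n,k}(s):=b_n\Pbf(s\Delta_{n-k}>\e^{\rho n+y})\) for \(k\le n\), and
\(g_{n,k}:=0\) for \(k>n\).

Fix \(y\). For fixed \(k\) and \(s>0\), apply \eqref{eq:product-limit} at time
\(n-k\) with shift \(y+\rho k-\log s\). As
\(b_n/b_{n-k}\to\e^{\alpha\rho k}\kappa^{-k}\), we obtain
\[
 g_{n,k}(s)\longrightarrow K\e^{-\alpha y}\,\kappa^{-k}s^\alpha .
\]
Also, \eqref{eq:product-bound} and the inequality \(n\le(k+1)(n-k+1)\), valid
for \(0\le k\le n\), give
\[
 0\le g_{n,k}(s)\le C\e^{-\alpha y}\sqrt{k+1}\,\kappa^{-k}s^\alpha
 \qquad\text{for all }n,k,s .
\]
This majorant is integrable in \eqref{eq:F}, since
\[
 \sum_{k\ge0}\Ebf\Bigl|\int_{U_k}^{X_k}
   \sqrt{k+1}\,\kappa^{-k}s^\alpha\,\frac{\dd s}s\Bigr|
 =\frac1\alpha\sum_{k\ge0}\sqrt{k+1}\,\delta_k<\infty .
\]
By dominated convergence and \eqref{eq:series},
\(F_n(y)\to cK\e^{-\alpha y}/\alpha\) for every \(y\).

We finish with the usual monotone density argument. Tails are nonincreasing,
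so for \(h>0\),
\[
 \frac{F_n(y)-F_n(y+h)}h\le b_n\Pbf(X_n>\e^{\rho n+y})
 \le\frac{F_n(y-h)-F_n(y)}h .
\]
Letting \(n\to\infty\) and then \(h\downarrow0\) gives \eqref{eq:tail}.
\end{proof}

\subsubsection{The innovation estimate}

We return to the random-map recursion.

\begin{lemma}[Geometric decay]\label{lem:decay}
Under \textup{(U1)} and \textup{(U2)}, there are \(r,h\in(0,1)\) and
\(C<\infty\), none depending on the law of \(X_0\), such that
\[
 \delta_n\le Ch^n(1+\Ebf X_0^\alpha)^r,\qquad n\ge1 .
\]
\end{lemma}

\begin{proof}
Put \(w(x):=1+x^\alpha\). By (U2),
\(\Ebf|D(x)|^\alpha\le Cw(x)^{\beta/\alpha}\). We claim that, for some
\(r\in(0,1)\),
\begin{equation}\label{eq:one-step}
 \Ebf|\Psi(x)^\alpha-(Mx)^\alpha|\le Cw(x)^r,\qquad x\in\Nzero .
\end{equation}
If \(\alpha\le1\), the integrand is at most \(|D(x)|^\alpha\), and any
\(r\in(\beta/\alpha,1)\) works. If \(\alpha>1\), it is at most
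\(\alpha(Mx+|D(x)|)^{\alpha-1}|D(x)|\). Since
\(\Ebf(Mx+|D(x)|)^\alpha\le Cw(x)\), H\"older's inequality gives
\eqref{eq:one-step} with \(r=1-1/\alpha+\beta/\alpha^2\).

Let \(a_n:=\Ebf w(X_n)\). Condition on \(X_n\) and use \eqref{eq:one-step},
Jensen's inequality and \(\kappa>1\). This gives
\begin{equation}\label{eq:recursion}
 \kappa^{n+1}\delta_{n+1}\le Ca_n^r,\qquad
 a_{n+1}\le\kappa a_n+\kappa^{n+1}\delta_{n+1}.
\end{equation}
Choose \(\theta\) with \(\kappa<\theta<\kappa^{1/r}\). Because \(r<1\), the
function \(Ca^r-(\theta-\kappa)a\) is bounded above on \([0,\infty)\). Hence
\(a_{n+1}\le\theta a_n+C\), and so \(a_n\le C\theta^na_0\), as \(\theta>1\) and
\(a_0\ge1\). The first inequality in \eqref{eq:recursion} now proves the lemma
with \(h=\theta^r/\kappa\).
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:maps}}

\begin{proof}
Lemma~\ref{lem:decay} and \(\delta_0=\Ebf X_0^\alpha<\infty\) imply
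\eqref{eq:criterion}. Proposition~\ref{prop:transfer} gives the limit \(c\) and
the asymptotics \eqref{eq:tail}. It remains to identify \(c\) and to show that
it is positive.

Let \(V_n:=X_n/\Delta_n\). Since
\(V_k^\alpha-V_{k-1}^\alpha=(X_k^\alpha-U_k^\alpha)/\Delta_k^\alpha\),
\[
 \Ebf_\alpha|V_k^\alpha-V_{k-1}^\alpha|=\delta_k,\qquad k\ge1 .
\]
Thus \(V_n^\alpha\) converges almost surely and in \(L^1(\Pbf_\alpha)\). Call
its limit \(V_\infty^\alpha\). As
\(\Ebf_\alpha V_n^\alpha=\kappa^{-n}\Ebf X_n^\alpha\), we get
\(c=\Ebf_\alpha V_\infty^\alpha\). The variables
\(|V_n-V_\infty|^\alpha\le V_n^\alpha+V_\infty^\alpha\) are uniformly integrable,
so \(V_n\to V_\infty\) in \(L^\alpha(\Pbf_\alpha)\) as well.

Write \(c(x)\) for the constant when \(X_0=x\). By \eqref{eq:series} and
Lemma~\ref{lem:decay},
\[
 c(x)\ge x^\alpha-C(1+x^\alpha)^r,
\]
which is positive for all large \(x\). By (U3), there are such an \(x\) and a
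time \(j\) with \(\Pbf(X_j=x)>0\). The Markov property gives
\(\Ebf X_{j+n}^\alpha\ge\Pbf(X_j=x)\,\Ebf_xX_n^\alpha\), where \(\Ebf_x\) refers
to the process started at \(x\). Therefore
\(c\ge\kappa^{-j}\Pbf(X_j=x)\,c(x)>0\), and \(\Pbf_\alpha(V_\infty>0)>0\).
\end{proof}

\subsection{The BPREI case}

Let \((Q_n,G_n)\) be i.i.d.\ pairs of random laws on \(\Nzero\), with arbitrary
dependence within a pair, and let \(M_n\in(0,\infty)\) be the mean of \(Q_n\).
Given these pairs, let \(\zeta_{n,j}\sim Q_n\) and \(\eta_{n+1}\sim G_n\) be
independent. A BPREI is the recursion with
\(\Psi_n(k)=\sum_{j=1}^k\zeta_{n,j}+\eta_{n+1}\).

\begin{corollary}[{\cite[Theorem~3.4]{GMPV}}]
If a BPREI satisfies \textup{(U1)}, \textup{(U2)} and
\(\Pbf(X_0>0)+\Pbf(\eta_1>0)>0\), then it satisfies all conclusions of
Proposition~\ref{prop:population}.
\end{corollary}

\begin{proof}
Only (U3) needs checking. Since \(\kappa>1\), the event \(\{M>1\}\) has positive
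probability, and \(Q_0([2,\infty))>0\) on it. Hence
\(\Pbf(\Psi(x)\ge2x)\ge\Ebf[Q_0([2,\infty))^x]>0\) for each \(x\ge1\). With
positive probability \(X_0\) or \(X_1\) is nonzero, and repeated doubling then
reaches any level.
\end{proof}

\section{Random-slope controlled processes: proofs}\label{sec:controlled}

\begin{proof}[Proof of Proposition~\ref{prop:population}]
The pairs \((M_n,\Psi_n)\) of Section~\ref{sec:main} are i.i.d.\ and independent
of \(X_0\), so Theorem~\ref{thm:maps} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
One event controls all three ratios. Fix \(k\ge1\) and \(0<\eps\le1\), and put
\[
 R:=\phi(k)-\lambda Ak,\qquad S:=\Psi(k)-m\phi(k),\qquad
 d:=\min\Bigl\{\frac\lambda2,\frac1{1+m}\Bigr\}.
\]
On the event \(\{|R|\vee|S|\le d\eps k\}\) we have \(\phi(k)\ge\lambda k/2>0\),
because \(A\ge1\). On the same event,
\[
 \Bigl|\frac{\phi(k)}k-\lambda A\Bigr|=\frac{|R|}k\le\eps,\qquad
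 \Bigl|\frac{\Psi(k)}k-M\Bigr|=\frac{|S+mR|}k\le\eps,\qquad
 \Bigl|\frac{\Psi(k)}{\phi(k)}-m\Bigr|=\frac{|S|}{\phi(k)}\le\eps .
\]
For \(p\ge2\), the Marcinkiewicz--Zygmund inequality \cite{MZ} gives
\[
 \Ebf\Bigl|\sum_{j=1}^\ell(\xi_{0,j}-m)\Bigr|^p
 \le C\ell^{p/2}\,\Ebf|\xi-m|^p,\qquad \ell\ge0 .
\]
Conditioning on \(\phi(k)\) and using \((\mathrm{RM}_p)\), we find
\(\Ebf|R|^p+\Ebf|S|^p\le Ck^q\). The variables of generation \(n\) are
independent of \(X_n\), so Markov's inequality yields
\[
 \Pbf(\cB_n(\eps)\mid X_n=k)\le\Pbf(|R|\vee|S|>d\eps k)\le C\eps^{-p}k^{-q}.
\]
Multiply by \(\Pbf(X_n=k)\) and sum over \(k>\e^{\rho n+y}\) to obtain
\eqref{eq:ratio}. If \(\eps_n\e^{\rho n/2}\to\infty\), then
\(\eps_n^{-p}\e^{-q\rho n}\to0\), and \eqref{eq:joint} follows from
\eqref{eq:constant}, \eqref{eq:tail} and \eqref{eq:ratio}. Since \(\rho>0\),
this covers every fixed \(\eps\le1\). Larger tolerances only shrink
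\(\cB_n(\eps)\).
\end{proof}

\section{Examples and discussion}\label{sec:discussion}

\paragraph{Innovations with a logarithmic saving.}
Theorem~\ref{thm:maps} remains true if the bound on \(D\) in (U2) is replaced by
\begin{equation}\label{eq:log}
 \Ebf|\Psi(x)^\alpha-(Mx)^\alpha|\le\frac{Cw(x)}{(1+\log w(x))^\gamma},
 \qquad x\in\Nzero,
\end{equation}
for some \(\gamma>3/2\). By \eqref{eq:one-step}, this is a weaker hypothesis.
For instance, take \(\xi\equiv1\), \(\lambda=1\) and
\(\phi(k)=A(k+\lfloor k/\log^2(\e+k)\rfloor)\). Under (U1) this control
satisfies \eqref{eq:log} with \(\gamma=2\), but it violates (U2).

To prove the claim, put \(u_n:=a_n/(\kappa^na_0)\). Apply \eqref{eq:log} at
\(x=X_n\), and split the expectation according to whether
\(w(X_n)\le(\kappa^na_0)^{1/2}\). Together with the second inequality in
\eqref{eq:recursion}, this gives
\[
 u_{n+1}-u_n\le\frac{\delta_{n+1}}{a_0}
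 \le\frac{C}{(\kappa^na_0)^{1/2}}+\frac{Cu_n}{(1+n+\log a_0)^{\gamma}}
 \le\frac{C(1+u_n)}{(1+n+\log a_0)^{\gamma}} .
\]
Since \(u_0=1\) and \(\gamma>1\), the sequence \((u_n)\) is bounded uniformly in
the initial law. Thus \(\delta_{n+1}\le Ca_0(1+n+\log a_0)^{-\gamma}\), and
\eqref{eq:criterion} holds because \(\gamma>3/2\). For \(X_0=x\to\infty\) the
same bound gives \(\sum_{k\ge1}\delta_k=o(x^\alpha)\), so \(c(x)>0\) for large
\(x\). These are the only two consequences of Lemma~\ref{lem:decay} used in the
proof of Theorem~\ref{thm:maps}.

\paragraph{The square-root weight is optimal.}
In Proposition~\ref{prop:transfer}, the weight \(\sqrt{k+1}\) cannot be replaced
by any \(\omega_k\ge1\) with \(\omega_k=o(\sqrt k)\). Choose an infinite set
\(J\) of positive even integers such that
\(\sum_{n\in J}(\omega_n+\omega_{n+1})/\sqrt n<\infty\). Let \(\chi_n\) be
independent Bernoulli variables, independent of \((M_n)\), with mean \(1/b_n\)
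for \(n\in J\) and mean zero otherwise. Put
\[
 X_n:=\max\{\Delta_n,\,2\e^{\rho n}\chi_n\}.
\]
Then \(\delta_n=\delta_{n+1}\le2^\alpha/\sqrt n\) for \(n\in J\), and all other
\(\delta_k\) with \(k\ge1\) vanish. Hence \(\sum_k\omega_k\delta_k<\infty\).
However, by \eqref{eq:product-limit}, \(b_n\Pbf(X_n>\e^{\rho n})\) tends to
\(K+1\) along \(J\) and to \(K\) along the odd integers.

\paragraph{Discussion.}
In \cite[Proposition~3.16]{GMPV}, late innovations are bounded by Markov's
inequality. That bound misses the factor \(n^{-1/2}\), and the loss is
recovered by cutting at a generation of order \(\log n\). The moving cut in
turn calls for the size-biased estimates of \cite[Lemma~3.14 and
Corollary~3.15]{GMPV}. Here \eqref{eq:product-bound} retains the factor
\(n^{-1/2}\), and \eqref{eq:identity} accounts for every generation exactly, so
these three steps are not needed. The normalized limit, which is an input to
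the tail estimate in \cite{GMPV}, serves here only to give a second expression
for the constant.

\end{document}
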